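\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\renewcommand{\thesection}{\Roman{section}}
\renewcommand{\thesubsection}{\Alph{subsection}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\eqd}{\overset{d}{=}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title{Risk Aversion and Insurance Propensity:\\ A Proof by Coin Toss}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Maccheroni, Marinacci, Wang, and Wu (2025) prove that a transitive and law invariant preference is risk averse in the sense of Arrow and Pratt exactly when it is propense to full insurance. The difficulty is to represent a mean-zero payoff, in distribution, as the difference of two equally distributed payoffs that are bounded, or have all moments, whenever the original one does. We give a new construction that uses one auxiliary random variable and a fair coin. It needs no decomposition of the given distribution and no limit, and it is verified by a single cancellation.
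\end{abstract}

Since Arrow (1963) and Pratt (1964), an agent is called risk averse if she would exchange any random payoff for its expectation. Maccheroni, Marinacci, Wang, and Wu (2025), henceforth MMWW, describe the same attitude without expectations. Their agent faces a risk $w$ and is offered, at a common price $\pi$, either the full insurance $-w$ or another contract $h$ distributed as $-w$. She is \emph{propense to full insurance} if, in all such comparisons,
\[
w+(-w-\pi)\succsim w+(h-\pi)
\]
Their first main result, Theorem \ref{th:weak} below, says that this property is equivalent to Arrow-Pratt risk aversion. Neither completeness, monotonicity, nor continuity is assumed.

The substance of the theorem is a probabilistic fact, to which MMWW show it to be equivalent: every mean-zero payoff is distributed as a difference $h-h'$ of two equally distributed payoffs. On a nonatomic space, they prove this for bounded payoffs by martingale approximation and weak compactness. They then cut an unbounded distribution into bounded mean-zero pieces and control the moments with an estimate of Wang and Wang (2015).

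The simplest earlier proof that we know is due to Whitmeyer (2026). He separates the distribution into a positive part, a negative part, and an atom at zero. To each pair of a gain $x$ and a loss $y$ he attaches a rotation of the circle $[-y,x)$. He then mixes the resulting couplings and checks that the two-point laws of the differences add up to the given distribution.

Our contribution is a different construction in which nothing has to be taken apart or reassembled. For a mean-zero payoff $z$, we draw an independent $y$ with density proportional to
\[
x\mapsto \E|z-x|-|x|
\]
and let a fair coin decide which of $y$ and $z-y$ is called $h$. The other one is called $-h'$. Then $h-h'=z$ and $h'\eqd -h$ hold by definition. It only remains to see that $h$ is symmetric, and this takes one line.

The function just displayed is a difference of potentials, familiar from the Skorokhod embedding of Chacon and Walsh (1976). The construction also exhibits $z$ as a sum of two symmetric random variables. That every mean-zero law is the law of such a sum was proved by Rubin and Sellke (1986). We are not aware of an earlier appearance of the construction itself.

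The proof of Theorem \ref{th:weak} is complete at the end of Section II.B. The appendix covers two further results of MMWW: a sharper moment bound, which the theorem does not need, and their second main result, on the risk aversion of Rothschild and Stiglitz (1970). There we only condense known constructions. For refinements of both characterizations under continuity, see C\^ot\'e, Wang, and Wu (2025).

\section{Preliminaries}

\subsection{Risk setting}

The setting is that of MMWW. The probability space $(S,\Sigma,P)$ is either nonatomic or has $\Sigma$ generated by finitely many equiprobable cells. The space $\F$ of \emph{random payoffs} is either $\mathcal{L}^\infty$, the almost surely bounded random variables, or $\mathcal{M}^\infty=\bigcap_{k\ge1}\mathcal{L}^k$, those with moments of every order. Both are vector spaces that contain the constants. We write $f\eqd g$ when $f$ and $g$ have the same distribution.

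We use the standard fact that a nonatomic space carries any finite number of independent real random variables with prescribed distributions (see, e.g., F\"ollmer and Schied, 2016, Appendix A.3).

\subsection{Risk preferences}

\begin{definition}
A \emph{risk preference} is a transitive binary relation $\succsim$ on $\F$ that is law invariant, meaning that $f\eqd g$ implies $f\sim g$. It is \emph{weakly risk averse} if $\E[f]\succsim f$ for every $f\in\F$.
\end{definition}

\section{Absolute attitudes}

\subsection{Insurance contracts and attitudes}

An agent who holds the risk $w$ and signs the contract $f$ receives $w+f$.

\begin{definition}\label{def:full}
A payoff $f$ is a \emph{full insurance} for $w\in\F$ if $f=-w-\pi$ for some $\pi\in\mathbb{R}$. A risk preference is \emph{propense to full insurance} if $w+f\succsim w+g$ for all $w,f,g\in\F$ such that $f$ is a full insurance for $w$ and $g\eqd f$.
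\end{definition}

\subsection{Weak risk aversion}

Here is Theorem 1 of MMWW.

\begin{theorem}\label{th:weak}
For a risk preference, the following are equivalent:
\begin{itemize}
\item[(i)] weak risk aversion;
\item[(ii)] propensity to full insurance.
\end{itemize}
\end{theorem}

It rests on the nontrivial half of their Lemma 1, which we now prove.

\begin{lemma}\label{lm:diff}
If $f\in\F$ and $\E[f]=0$, then there are $h,h'\in\F$ with $h\eqd h'$ and $h-h'\eqd f$.
\end{lemma}

\noindent\textbf{Proof.} On a finite space we use partial sums, as MMWW do. Let $h$ equal $f_1+\dots+f_i$ on the $i$-th cell, where $f_1,\dots,f_n$ are the values of $f$ on the cells, and let $h'=h-f$. Since $f_1+\dots+f_n=0$, the values of $h'$ are a cyclic shift of those of $h$.

Now let $P$ be nonatomic. We may assume that $\sigma^2=\E[f^2]>0$, since otherwise $h=h'=0$ will do. Set
\[
p(x)=\E|f-x|-|x|
\]
Because $\E[f]=0$, we have $p(x)=2\E[(f-x)^+]$ for $x\ge0$ and $p(x)=2\E[(x-f)^+]$ for $x\le0$. Hence $p$ is nonnegative, it has bounded support if $f$ is bounded, and by Tonelli's Theorem
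\[
\int_{\mathbb{R}}|x|^r p(x)\dd x=\frac{2\,\E|f|^{r+2}}{(r+1)(r+2)}\qquad\forall r\ge0
\]
So $p/\sigma^2$ is a probability density, and any random variable with this density belongs to $\F$.

Take independently $y$ with density $p/\sigma^2$, two copies $z$ and $z'$ of $f$, and a fair coin. Define $h,h'\in\F$ by
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c}
 & \text{heads} & \text{tails}\\ \hline
h & y & z-y\\ \hline
-h' & z-y & y
\end{array}
\]
Then $h-h'=z\eqd f$ and $-h'\eqd h$. It remains to show that $h$ is symmetric. Its density at $x$, multiplied by $2\sigma^2$, is
\begin{equation}\label{eq:key}
\begin{aligned}
p(x)+\E[p(z-x)]&=\big(\E|z-x|-|x|\big)+\big(\E|z'-z+x|-\E|z-x|\big)\\
&=\E|z'-z+x|-|x|
\end{aligned}
\end{equation}
This is an even function of $x$, because $z'-z\eqd z-z'$. Thus $h\eqd -h\eqd h'$.\hfill$\blacksquare$

\bigskip

The passage from the lemma to the theorem is the short argument of MMWW.

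\bigskip

\noindent\textbf{Proof of Theorem \ref{th:weak}.} (i) $\implies$ (ii). If $g\eqd f=-w-\pi$, then $\E[w+g]=-\pi$. Hence $w+f=\E[w+g]\succsim w+g$.

(ii) $\implies$ (i). Let $f\in\F$ and $m=\E[f]$. Lemma \ref{lm:diff} gives $h,h'\in\F$ with $h\eqd h'$ and $h-h'\eqd f-m$. The contract $m-h$ is a full insurance for the risk $h$, and $m-h'\eqd m-h$. Therefore
\[
m=h+(m-h)\succsim h+(m-h')\eqd f
\]
Law invariance and transitivity yield $m\succsim f$.\hfill$\blacksquare$

\subsection{Strong risk aversion}

The second main result of MMWW does not depend on Lemma \ref{lm:diff}. We record it for completeness.

Write $f\ge_{\mathrm{cv}}g$ if $\E[\varphi(f)]\ge\E[\varphi(g)]$ for every concave $\varphi:\mathbb{R}\to\mathbb{R}$. A risk preference is \emph{strongly risk averse} if $f\ge_{\mathrm{cv}}g$ implies $f\succsim g$. It is \emph{continuous} if the relations $f_n\succsim g_n$ pass to limits. Here limits are taken in bounded almost sure convergence when $\F=\mathcal{L}^\infty$, and in all $\mathcal{L}^k$ norms when $\F=\mathcal{M}^\infty$.

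Propensity to \emph{proportional} and to \emph{deductible-limit} insurance are obtained from Definition \ref{def:full} by using, respectively, the contracts
\[
f=-\alpha w-\pi\qquad\text{and}\qquad f=\min\{(-w-\delta)^+,\lambda\}-\pi
\]
with $\alpha\in(0,1]$, $\lambda\ge0$, and $\delta,\pi\in\mathbb{R}$.

\begin{theorem}\label{th:strong}
For a continuous risk preference, the following are equivalent:
\begin{itemize}
\item[(i)] strong risk aversion;
\item[(ii)] propensity to proportional insurance;
\item[(iii)] propensity to deductible-limit insurance.
\end{itemize}
\end{theorem}

The proof is in Appendix A.2.

\section{Conclusion}

The equivalence of weak risk aversion and propensity to full insurance comes down to the cancellation in (\ref{eq:key}). The zero mean is needed only to make $p$ a multiple of a probability density. The same lemma is the only difficult step in the comparative version of the theorem and in its version with a premium principle (Theorems 4 and 7 of MMWW), so their proofs shorten in the same way.

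Our construction uses two moments of $f$ beyond those it delivers for $h$, whereas the earlier ones use one. This makes no difference on $\mathcal{L}^\infty$ or $\mathcal{M}^\infty$, the spaces on which Theorem \ref{th:weak} is stated. Appendix A.1 gives the sharper bound.

\appendix
\renewcommand{\thesection}{Appendix \Alph{section}}
\renewcommand{\thesubsection}{\Alph{section}.\arabic{subsection}}

\section{Proofs and related analysis}

\subsection{On the loss of moments}

The next statement is Theorem 6 of MMWW.

\begin{proposition}
Let $k\ge1$ and $f\in\mathcal{L}^k$. Then $\E[f]=0$ if and only if there are $h,h'\in\mathcal{L}^{k-1}$ with $h\eqd h'$ and $h-h'\eqd f$. In that case they can be chosen so that:
\begin{itemize}
\item[(i)] $a\le h,h'\le b$ almost surely if $a\le f\le b$ almost surely;
\item[(ii)] $h,h'\in\mathcal{M}^\infty$ if $f\in\mathcal{M}^\infty$;
\item[(iii)] $h-h'=f$ if the space is finite.
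\end{itemize}
\end{proposition}

Off the event $\{h=h'\}$, the nonatomic coupling below is that of Whitmeyer (2026), with the mixing variable integrated out. When $f$ has no atom at zero, its marginal is the stationary law of an oscillating random walk (Borovkov, 1980; see also Vysotsky, 2024). We verify it by comparing upward and downward crossings of a level. The `if' part is due to Simons (1977), and the finite case to MMWW.

\bigskip

\noindent\textbf{Proof.} \emph{If.} Let $T_n$ denote truncation to $[-n,n]$. The variables $T_n(h)-T_n(h')$ have mean zero, converge to $h-h'$, and are dominated by $|h-h'|\in\mathcal{L}^1$. Hence $\E[f]=0$.

\emph{Only if.} On a finite space, use the partial sums of Lemma \ref{lm:diff}, ordering the cells so that each nonzero partial sum is followed by a value of the opposite sign. This is possible because the total is zero. Each partial sum then lies between the previous one and the new value, so all of them lie in $[\min f,\max f]$.

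Let $P$ be nonatomic, and assume without loss that $m=\E[f^+]=\E[f^-]>0$. The functions
\[
A(x)=P(f>x)\,1_{\{x\ge0\}}\qquad\text{and}\qquad B(x)=P(f\le x)\,1_{\{x<0\}}
\]
both have integral $m$. Take independently $z\eqd f$, $u$ with density $A/m$, and $v$ with density $B/m$. Let $h'=v$ on $\{z>0\}$, $h'=u$ on $\{z\le0\}$, and $h=h'+z$. For every $t\in\mathbb{R}$,
\begin{align*}
P(h'\le t<h)&=P(v\le t<v+z)=\E[A(t-v)]=(A*B)(t)/m\\
P(h\le t<h')&=P(u+z\le t<u)=\E[B(t-u)]=(B*A)(t)/m
\end{align*}
Convolution is commutative, so $P(h\le t)=P(h'\le t)$ and $h\eqd h'$. Finally,
\[
\E|h'|^r\le\E|u|^r+\E|v|^r=\frac{\E|f|^{r+1}}{(r+1)m}\qquad\forall r\ge0
\]
and $a\le f\le b$ implies $a\le v\le0\le u\le b$ almost surely. This gives all the remaining claims.\hfill$\blacksquare$

\subsection{Proof of Theorem \ref{th:strong}}

We follow the plan of MMWW, treating the two kinds of contract together. Let $q_f$ be the quantile function of $f$. For $f$ and $g$ with equal means, each of the following conditions is equivalent to $f\ge_{\mathrm{cv}}g$ (Shaked and Shanthikumar, 2007, Theorems 3.A.1 and 3.A.5):
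\begin{align}
\E[(t-f)^+]&\le\E[(t-g)^+]&&\forall t\in\mathbb{R}\label{eq:stop}\\
\int_0^t q_f(s)\dd s&\ge\int_0^t q_g(s)\dd s&&\forall t\in[0,1]\label{eq:quant}
\end{align}

(i) $\implies$ (ii) and (iii). Either contract $f$ is a decreasing function of $w$. Hence the events $\{w\le s\}$ and $\{f\le t-s\}$ are disjoint or cover $S$, and so their intersection is as unlikely as their probabilities allow. For $g\eqd f$, it follows that
\[
P(w\le s,\ f\le t-s)\le P(w\le s,\ g\le t-s)
\]
Integrating over $s\in\mathbb{R}$ gives $\E[(t-w-f)^+]\le\E[(t-w-g)^+]$. By (\ref{eq:stop}), $w+f\ge_{\mathrm{cv}}w+g$, and therefore $w+f\succsim w+g$.

(ii) or (iii) $\implies$ (i). Let $x$ take the values $x_1,\dots,x_n$ on a partition of $S$ into equiprobable cells $S_1,\dots,S_n$. We first show that
\begin{equation}\label{eq:spread}
x\succsim x-\eta1_{S_i}+\eta1_{S_j}\qquad\text{whenever } i\ne j,\ x_i\le x_j,\ \eta>0
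\end{equation}
Suppose that $x_i<x_j$. Under (ii), let $h=cx$ with $c=\eta/(x_j-x_i)$. Under (iii), let $h=\eta1_{\{x\ge x_j\}}$. With $w=x+h$, we have, respectively,
\[
-h=-\frac{c}{1+c}\,w\qquad\text{and}\qquad -h=\min\{(-w+x_j+\eta)^+,\eta\}-\eta
\]
so $-h$ is an insurance for $w$ of the required kind. Obtain $h'\eqd h$ by swapping the values of $h$ on $S_i$ and $S_j$. Then $x=w-h\succsim w-h'=x-\eta1_{S_i}+\eta1_{S_j}$. If $x_i=x_j$, apply this to $x-\varepsilon1_{S_i}+\varepsilon1_{S_j}$ with $\eta-\varepsilon$ in place of $\eta$, and let $\varepsilon\downarrow0$.

Next we use the transfer lemma of Muirhead and of Hardy, Littlewood, and P\'olya (Marshall, Olkin, and Arnold, 2011, Lemma 2.B.1). If $x,y\in\mathbb{R}^n$ are in increasing order, have the same total, and satisfy $x_1+\dots+x_k\ge y_1+\dots+y_k$ for all $k$, then $y$ is reached from $x$ by finitely many permutations and transfers as in (\ref{eq:spread}). For such vectors, viewed as payoffs, we thus have $x\succsim y$. By (\ref{eq:quant}) and law invariance, this settles the finite case.

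Finally, let $P$ be nonatomic and $f\ge_{\mathrm{cv}}g$. Take $v$ uniform on $(0,1)$, and let $f_n$ and $g_n$ be the conditional expectations of $q_f(v)$ and $q_g(v)$ given $\lceil2^nv\rceil$. By (\ref{eq:quant}), their values on the $2^n$ cells satisfy the hypotheses of the transfer lemma, so $f_n\succsim g_n$. By martingale convergence, $f_n\to q_f(v)\eqd f$ and $g_n\to q_g(v)\eqd g$ in the required sense. Continuity, law invariance, and transitivity give $f\succsim g$.\hfill$\blacksquare$

\section*{References}
\begingroup
\small
\setlength{\parindent}{0pt}
\setlength{\parskip}{3pt}

Arrow, K. J. (1963). Liquidity preference. Lecture VI in \emph{Lecture Notes for Economics 285, The Economics of Uncertainty}. Stanford University.

Borovkov, A. A. (1980). A limit distribution for an oscillating random walk. \emph{Theory of Probability and Its Applications}, 25.

Chacon, R. V., and J. B. Walsh (1976). One-dimensional potential embedding. \emph{S\'eminaire de Probabilit\'es X}, 19--23.

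C\^ot\'e, B., R. Wang, and Q. Wu (2025). Risk--insurance parity. arXiv:2512.09208.

F\"ollmer, H., and A. Schied (2016). \emph{Stochastic Finance}, 4th ed. De Gruyter.

Maccheroni, F., M. Marinacci, R. Wang, and Q. Wu (2025). Risk aversion and insurance propensity. \emph{American Economic Review}, 115(5), 1597--1649. Results are numbered as in arXiv:2310.09173.

Marshall, A. W., I. Olkin, and B. C. Arnold (2011). \emph{Inequalities: Theory of Majorization and Its Applications}, 2nd ed. Springer.

Pratt, J. W. (1964). Risk aversion in the small and in the large. \emph{Econometrica}, 32, 122--136.

Rothschild, M., and J. E. Stiglitz (1970). Increasing risk: I. A definition. \emph{Journal of Economic Theory}, 2, 225--243.

Rubin, H., and T. Sellke (1986). On the distributions of sums of symmetric random variables and vectors. \emph{Annals of Probability}, 14(1), 247--259.

Shaked, M., and J. G. Shanthikumar (2007). \emph{Stochastic Orders}. Springer.

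Simons, G. (1977). An unexpected expectation. \emph{Annals of Probability}, 5, 157--158.

Vysotsky, V. (2024). Stationary switching random walks. arXiv:2403.04620.

Wang, B., and R. Wang (2015). Extreme negative dependence and risk aggregation. \emph{Journal of Multivariate Analysis}, 136, 12--25.

Whitmeyer, M. (2026). By law, every zero-mean risk is the difference of two equally distributed risks. arXiv:2607.05460.

\endgroup

\end{document}
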